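# Regularity of two-phase free boundaries under a merely monotone transmission law

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Silva, Ferrari and Salsa proved that flat or Lipschitz free boundaries of two-phase problems with sources are $C^{1,\gamma}$. They assume that the solution is Lipschitz and that, in the condition $u_\nu^+=G(u_\nu^-,x)$, the function $G$ is $C^{1,\bar\gamma}$, $G'>0$, and $\beta^{-N}G(\beta,x)$ is decreasing. We show that it suffices for $G$ to be nondecreasing in $\beta$ and Hölder continuous at the single point $\beta=0$. The solution need only be bounded, and the free boundary need only be close to a Lipschitz graph. The two phases may obey different fully nonlinear equations, with no convexity or homogeneity. For the Laplacian we find the sharp exponent, up to the endpoint, and show that continuity of $G$ at $0$ is not enough.

## 1. Introduction

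For $u\in C(B_1)$, $B_1\subset\mathbb R^n$, $n\ge2$, put
$$\Omega^+=\{u>0\},\qquad \Omega^-=\{u\le0\}^\circ,\qquad \Gamma=B_1\cap\partial\Omega^+ .$$
We study viscosity solutions of
$$|F^\pm(D^2u,x)|\le L(1+|\nabla u|)\ \text{ in }\Omega^\pm,\qquad u_\nu^+=G(u_\nu^-,\nu,x)\ \text{ on }\Gamma. \tag{1.1}$$
This includes $a_{ij}D_{ij}u+\mathbf b\cdot\nabla u=f$ with $\mathbf b$ and $f$ bounded.

### Previous results

Caffarelli [C1, C2] treated harmonic functions, with $G$ strictly increasing and $\beta^{-N}G$ decreasing. For $f=0$, his method was extended to homogeneous fully nonlinear operators [W, Fe, AF] and to pairs of different linear operators; see the survey [FLS]. With sources, the best results I know are the following.

* De Silva, Ferrari and Salsa [DFS1], building on [D], treat Lipschitz solutions for one linear operator with Hölder coefficients. They assume $G(\cdot,x)\in C^{1,\bar\gamma}$, $G'>0$, $G(0,x)\ge\gamma_0>0$, Hölder dependence on $x$, and that $\beta^{-N}G$ is decreasing.
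* In [DFS2] they treat Lipschitz solutions for one fully nonlinear operator, with the same hypotheses on $G$. Their theorem on Lipschitz free boundaries requires the operator, or the limit of its rescalings, to be homogeneous of degree one.
* Ferrari and Lederman [FL1], [FL2, §3] prove flatness theorems for the $p(x)$- and $p$-Laplacian without assuming Lipschitz continuity. The solution is close to a nondegenerate two-plane solution, and $G$ is $C^{1,\bar\gamma}$, has $G'>0$, and satisfies a further structural condition.
* Lipschitz continuity of solutions is proved in [DS1, FL2] when $G(\beta)$ behaves like $\beta$ at infinity.

### Hypotheses

Fix $0<\lambda\le\Lambda$, $K\ge0$, $L\ge1$, $\sigma,\theta\in(0,1]$ and a modulus of continuity $\varpi$. Let $\mathcal E$ be the set of operators with $F(0)=0$ and
$$\lambda\operatorname{tr}Y\le F(X+Y)-F(X)\le\Lambda\operatorname{tr}Y\qquad(Y\ge0).$$
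We assume:

* **(F)** $F^\pm(\cdot,x)\in\mathcal E$ and $|F^\pm(X,x)-F^\pm(X,y)|\le\varpi(|x-y|)\|X\|$.
* **(G1)** $G(\beta,\nu,x)$ is nondecreasing in $\beta\ge 0$, and $G(0,\nu,x)\ge1/L$.
* **(G2)** $G(\beta,\nu,x)\le e^\omega G(e^\omega\beta,\nu',y)$, where $\omega=K|\nu-\nu'|+L|x-y|^\sigma$.
* **(G3)** $G(\beta,\nu,x)\le e^{L\beta^\theta}G(0,\nu,x)$ for $\beta\le1/L$.

Given (G1), condition (G2) holds if $\log G$ is Lipschitz in $\nu$ and Hölder in $x$. The hypotheses of [DFS1], with bounds uniform in $x$, imply (G1)–(G3).

Write $U_a(t)=a_+t^+-a_-t^-$, where $a_+>0$ and $a_-\ge0$. For $|\nu|=1$, call $(a,\nu)$ a *lower $\eta$-jet* of $u$ at $x\in\Gamma$ if $B_\eta(x)$ lies in the domain and
$$u(y)\ge U_a\big(\nu\cdot(y-x)-|y-x|^2/\eta\big)\quad\text{in }B_\eta(x).$$
For *upper $\eta$-jets*, reverse the inequality and the sign of the quadratic term. A *jet* is an $\eta$-jet for some $\eta>0$. The free boundary condition means
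$$a_+\le G(a_-+0,\nu,x)\ \text{ for lower jets},\qquad a_+\ge G(a_--0,\nu,x)\ \text{ for upper jets}.$$
These are one-sided limits, with $G(0-0,\cdot):=G(0,\cdot)$. For continuous $G$ this follows from the usual definition by piecewise $C^2$ test functions [FLS, §2].

### Results

**Theorem A.** *There is $\alpha_*=\alpha_*(n,\lambda,\Lambda,K)\in(0,1]$ with the following property. Let $0<\kappa<\alpha_*$, $\kappa\le\sigma$, and $\gamma=\kappa\theta/(\kappa+\theta)$. There are $\bar\delta,C>0$, depending only on $n$, $\kappa$ and the data fixed above, such that the following holds.*

*Let $u$ solve (1.1) with $|u|\le L$. Suppose that, for some $L$-Lipschitz $g:\mathbb R^{n-1}\to\mathbb R$,*
$$u>0\ \text{ in }B_1\cap\{x_n>g(x')+\bar\delta\},\qquad u\le0\ \text{ in }B_1\cap\{x_n<g(x')-\bar\delta\}.$$
*Then $\Gamma\cap B_{1/2}$ is a $C^{1,\gamma}$ graph whose normal satisfies $\nu\cdot e_n\ge1/C$ and $[\nu]_{C^\gamma}\le C$. Moreover, $|u(y)|\le C|y-x|$ for $x\in\Gamma\cap B_{1/2}$ and $y\in B_1$.*

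**Theorem B.** *Let both operators be the Laplacian, and let $G=G(\beta)$.*

1. *Theorem A holds for every $\gamma<\theta/(1+\theta)$.*
2. *If $\log G$ is $L$-Lipschitz on $[0,1/L]$, it holds for every $\gamma<1$.*
3. *For each $\theta\in(0,1]$ there are a $G$ satisfying (G1)–(G3) and a Lipschitz solution whose free boundary is $C^1$, but not $C^{1,\gamma}$ for any $\gamma>\theta/(1+\theta)$.*
4. *There are a continuous, strictly increasing $G$ with $G(0)>0$ and a Lipschitz solution whose free boundary is $C^1$, but not $C^{1,\gamma}$ for any $\gamma>0$.*

Theorem A covers flat and Lipschitz free boundaries at once. To my knowledge, the following points are new.

* $G$ may have jumps, flat pieces and arbitrary growth. This is new even for the Laplacian.
* Lipschitz free boundaries are regular for nonhomogeneous fully nonlinear operators. This is new even for $G=\sqrt{1+\beta^2}$.
* Sources, different operators and dependence on $\nu$ are allowed together, with no Lipschitz or nondegeneracy assumption on $u$.
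* The exponent $\theta/(1+\theta)$ is the threshold for the Laplacian.

We do not treat the endpoint exponent, or degenerate operators such as the $p$-Laplacian.

The main idea is never to linearize $G$. We keep only an inequality, (M) below, between a lower jet and an upper jet. It survives multiplying the two phases by unrelated constants. The improvement of flatness scheme is that of [D], and the one-phase/two-phase dichotomy comes from [DFS1]. We also use the half-relaxed limits of Barles and Perthame, and dimension reduction in the manner of Federer.

## 2. Preliminaries

We identify signs $s=\pm$ with $\pm1$. Put $H=\{x_n=0\}$, $Q_r=B_r'\times(-r,r)$, $Q_r^+=Q_r\cap\{x_n>0\}$, and $w_{x,r}(y)=w(x+ry)/r$.

The class $\mathcal E$ is compact. It is invariant under orthogonal changes of variables and under $F\mapsto F(t\,\cdot)/t$ for $t\neq0$.

### Standard estimates

Let $\mathcal M^\pm$ be the Pucci operators with constants $\lambda/2$ and $2\Lambda$. Write $w\in\mathcal S(\delta)$ if $w$ is continuous and
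$$\mathcal M^-(D^2w)\le\delta(1+|\nabla w|),\qquad \mathcal M^+(D^2w)\ge-\delta(1+|\nabla w|).$$
A *subsolution* satisfies the second inequality. If $w\in\mathcal S(\delta)$ in its two phases, then $w^+$ and $w^-$ are subsolutions in the whole domain.

We use the following facts for $\delta\le1$; see [CC], and [T] for gradient terms. Larger $\delta$ reduce to this case by scaling.

**(S1)** The Harnack inequality and interior Hölder estimates hold in $\mathcal S(\delta)$. Nonnegative subsolutions satisfy $\sup_{B_{1/2}}w\le C_q(\|w\|_{L^q(B_1)}+\delta)$ for every $q>0$. Viscosity inequalities pass to locally uniform limits.

**(S2)** For $F\in\mathcal E$, solutions of $F(D^2w)=0$ have interior $C^{1,\alpha_0}$ estimates. The difference of two solutions lies in $\mathcal S(0)$.

**(S3)** (Radial barriers.) If $w\ge0$ is a subsolution in $B_2$ that vanishes in $B_1$, then $w\le C(\sup w+\delta)(|x|-1)^+$. If $0\le w\in\mathcal S(\delta)$ in $B_1$, then $w\ge(cw(0)-C\delta)(1-|x|)$. Hence, if $0\le w\in\mathcal S(\delta)$ in $Q_1^+$, then
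$$w\ge\big(c\,w(e_n/2)-C\delta\big)x_n\quad\text{in }Q_{1/2}^+ .$$

**(S4)** Let $w\ge0$ be a subsolution that vanishes below an $L$-Lipschitz graph through $0$. The weak Harnack inequality gives $\sup_{B_r}w\le Cr^{\alpha_1}(\sup_{B_1}w+\delta)$. If also $w\in\mathcal S(\delta)$ above the graph, in a large enough ball, then the Carleson estimate
$$\sup_{B_5}w\le C(w(e_n)+\delta)$$
holds. Indeed, Harnack chains bound $w/(w(e_n)+\delta)$ by a negative power of the distance to the graph, and (S1) applies with $q$ small; compare [DS2].

We also need Krylov's boundary estimate with an additive error. We decrease $\alpha_0$ if necessary.

**Lemma 2.1.** *Let $w\in C(\overline{Q_1^+})$ lie in $\mathcal S(\delta)$, with $|w|\le1$, and $|w|\le\delta$ on $H$. Then for some $|p|\le C$,*
$$|w-px_n|\le\delta+C|x|^{1+\alpha_0}\quad\text{in }Q_{1/2}^+.$$

*Proof.* By (S3), $|w|\le\delta+Cx_n$ in $Q_{1/2}^+$. Suppose that $px_n-\delta\le w\le qx_n+\delta$ in $Q_r^+$, with $-C\le p\le q\le C$. One of the two nonnegative differences is at least $(q-p)r/4$ at $re_n/2$. By (S3), it is at least $(c(q-p)-Cr)^+x_n$ in $Q_{r/2}^+$. So in $Q^+_{r/2}$ we may replace $[p,q]$ by a subinterval of length at most $(1-c)(q-p)+Cr$. Iterate. ∎

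### The class $\mathcal P_S$

We treat two cases together.

* *Two phases:* $S=\{+,-\}$, $N_aw=w^+/a_+-w^-/a_-$, and $Z(w)$ is the whole domain.
* *One phase:* $S=\{+\}$, $w\ge0$, $a_-=0$, $N_aw=w/a_+$, and $Z(w)$ is the relative closure of $\Omega^+(w)$.

Once $S$ is fixed, slopes satisfy $a_s>0$ for $s\in S$, and $\mathbf 1$ denotes the slopes $a_s=1$.

For $0<\eta\le\lambda/2$, write $w\in\mathcal P_S(\delta,\eta)$ if the following two conditions hold in $B_1$. First, for some $F^s\in\mathcal E$,
$$|F^s(D^2w)|\le\eta\|D^2w\|+\delta(1+|\nabla w|)\quad\text{in }\Omega^s(w),\ s\in S.$$
In particular $w\in\mathcal S(\delta)$ in these phases. Second, for every lower $\eta$-jet $(a,\nu)$ and every upper $\eta$-jet $(b,\nu')$, *at possibly different points*,
$$\min_{s\in S}\ s\log(a_s/b_s)\le K|\nu-\nu'|+\delta. \tag{M}$$
Condition (M) is invariant under the maps $N_a$.

**Lemma 2.2.** *For each $\eta$ there are $r_\eta,C_\eta>0$ such that the following holds. Let $u$ solve (1.1), $x\in\Gamma\cap B_{7/8}$ and $r\le r_\eta$.*

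1. *$N_au_{x,r}\in\mathcal P_{\{+,-\}}(\delta,\eta)$ with $\delta=C_\eta(r^\sigma+r/a_++r/a_-)$.*
2. *If $m:=\sup_{B_1}u^-_{x,r}\le r_\eta$, then $u^+_{x,r}/a_+\in\mathcal P_{\{+\}}(\delta,\eta)$ with $\delta=C_\eta(r^\sigma+r/a_++(m+r)^\theta)$.*

*Proof.* The equations hold with the operators $(r/a_s)F^s(a_sX/r,x)$ as soon as $\varpi(r)\le\eta$.

(1) Take a lower jet $(a,\nu)$ of $u$ at $y$ and an upper jet $(b,\nu')$ at $z$. Put $\omega=K|\nu-\nu'|+L|y-z|^\sigma$. If $b_->e^\omega a_-$, choose $\beta>a_-$ with $e^\omega\beta<b_-$. Then
$$a_+\le G(\beta,\nu,y)\le e^\omega G(e^\omega\beta,\nu',z)\le e^\omega b_+.$$
Thus
$$b_->e^\omega a_-\quad\Longrightarrow\quad a_+\le e^\omega b_+, \tag{2.1}$$
which gives (M).

(2) An upper jet of $u^+$ at $z$ is an upper jet of $u$ with $b_-=0$. Hence $b_+\ge G(0,\nu',z)$.

A lower $\eta$-jet of $u^+_{x,r}$ provides a tangent ball of radius $\eta/4$ in the positive phase, whose double lies in $B_1$. By (S3), $u^-_{x,r}$ is at most $\beta:=C_\eta(m+r)$ times the distance to this ball. So $((a_+,\beta),\nu)$ is a lower jet of $u$. By (G3) and (G2), $a_+\le e^{L\beta^\theta+\omega}b_+$. ∎

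**Lemma 2.3.** *Let $w\in\mathcal S(\delta)$ in $\Omega^s(w)$ for $s\in S$. Let $Q$ be a vertical cylinder whose top lies in $\Omega^+(w)$. Let $\varphi\in C^2(\overline Q)$ satisfy $\partial_n\varphi>0$ and*
$$a_s\mathcal M^-(D^2\varphi)>\delta(1+a_s|\nabla\varphi|),\qquad s\in S.$$
*If the minimum of $N_aw-\varphi$ over $\overline Q\cap Z(w)$ is attained at $x\in Q$, then $x\in\Gamma(w)$ and*
$$\big(|\nabla\varphi(x)|\,a,\ \nabla\varphi(x)/|\nabla\varphi(x)|\big)$$
*is a lower $\eta$-jet at $x$. Here $\eta$ depends only on $\operatorname{dist}(x,\partial Q)$ and $\|D^2\varphi\|_\infty/|\nabla\varphi(x)|$. The symmetric statement holds for maxima and upper jets, with no condition on the top.*

*Proof.* In $\Omega^s(w)$ we have $N_aw=w/a_s$, so the equation forces $x\in\Gamma(w)$. From a point outside $Z(w)$, move upward until $Z(w)$ is reached. This decreases $N_aw-\varphi=-\varphi$, so $x$ is a minimum point over all of $\overline Q$. Hence $w\ge U_a(\varphi-\varphi(x))$ in $Q$. For maxima, the corresponding inequality is trivial outside $Z(w)$. ∎

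Say that $w_k\to w$ *with phases* if $w_k\to w$ locally uniformly and $Z(w_k)\to Z(w)$ locally in the Hausdorff sense.

**Lemma 2.4.** *Let $w_k\to w$ with phases, where $w_k\in\mathcal S(1)$ in $\Omega^s(w_k)$ for $s\in S$. Then every lower (upper) jet of $w$ at $x$ is a limit of lower (upper) $\eta$-jets of $w_k$ at points $x_k\to x$, with $\eta$ independent of $k$.*

*Proof.* Take a lower jet $(a,e_n)$ at $0$, and put $\tilde a_s=e^{-s\delta}a_s$ with $\delta>0$. Let $\varphi=y_n-C|y'|^2+C'y_n^2$. For $C$ large and any $C'$, the function $N_{\tilde a}w-\varphi$ has a strict local minimum at $0$, because the change of slopes gains a multiple of $|y_n|$.

Take $C'$ large, and apply Lemma 2.3 to $w_k$ in a small fixed cylinder. The minimum points tend to $0$, and the resulting jets tend to $(\tilde a,e_n)$. Here $\eta$ depends on $\delta$, so "limit" in the statement is understood as $k\to\infty$ followed by $\delta\to0$. Upper jets are treated in the same way. ∎

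In particular, (M) passes to limits with phases.

## 3. The linearized problem

A *broken affine function* is $\ell=c+\xi\cdot x'+p_+x_n^++p_-x_n^-$. Call $(p,\xi)$ a *lower $H$-jet* of $v$ at $x\in H$ if, for such an $\ell$ with $\ell(x)=v(x)$, we have $v(y)\ge\ell(y)-O(|y-x|^2)$ near $x$. Upper $H$-jets are defined symmetrically.

Given a lower $H$-jet at $0$ and $\delta>0$, we can choose $\phi=\xi\cdot x'-C|x'|^2+C'x_n^2$ with $\mathcal M^-(D^2\phi)>0$ such that
$$v-\phi-(p_+-\delta)x_n^+-(p_--\delta)x_n^-\quad\text{has a strict local minimum at }0. \tag{3.1}$$

An *admissible pair* in $Q_1$ consists of bounded functions $\underline v\le\overline v$, lower and upper semicontinuous respectively, with two properties.

* Off $H$ they coincide, and they solve $F^\pm(D^2v)=0$ in $\{\pm x_n>0\}$ for some $F^\pm\in\mathcal E$.
* For all lower $H$-jets $(p,\xi)$ of $\underline v$ and all upper $H$-jets $(q,\zeta)$ of $\overline v$, at any two points,
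$$\min_\pm\,(p_\pm-q_\pm)\le K|\xi-\zeta|. \tag{T}$$

If $\underline v=\overline v=v$, we say that $v$ *solves (T)*. These notions are invariant under tangential translations, dilations, multiplication by positive constants, and addition of broken affine functions. Constants in this section depend only on $n,\lambda,\Lambda,K$.

Fix $P=|x'|^2+A(|x_n|-x_n^2)$, with $A\ge1$ so large that $\mathcal M^+(D^2P)<0$ off $H$. Then $P\ge1/4$ on $\partial Q_{1/2}$. Fix $r_0<1/2$ such that $P\le1/8$ in $Q_{r_0}$.

**Lemma 3.1.**

1. *Let $w\ge0$ be lower semicontinuous in $Q_1$ and lie in $\mathcal S(0)$ off $H$. If $\inf_{Q_{r_0}}w<\mu$, then $w$ has a lower $H$-jet with $|\xi|\le C\mu$ and $p_\pm\ge c\,w(\pm e_n/2)-C\mu$.*
2. *Let $w\in C(\overline{Q_1^+})$ lie in $\mathcal S(0)$, with $w(0)=0$ and $w\ge-O(|x'|^2)$ on $H$. Then $\bar p:=\limsup_{t\downarrow0}w(te_n)/t>-\infty$, and $w\ge px_n-O(|x|^2)$ near $0$ for every $p<\bar p$.*

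*Proof.* (1) By (S3),
$$W=w-c\,w(e_n/2)x_n^+-c\,w(-e_n/2)x_n^-\ge0\quad\text{in }\overline Q_{1/2}.$$
The minimum of $W+8\mu P$ over $\overline Q_{1/2}$ is less than $2\mu$, so it is attained in the interior. The equation forces the minimum point onto $H$. This gives the required $H$-jet.

(2) Suppose that $w\ge-\mu$ in $Q_1^+$ and $w\ge-\mu|x'|^2$ on $H$. By (S3), $w+\mu\ge c\,w(e_n/2)^+x_n$ in $Q_{1/2}^+$. Comparison with $-4\mu P$ then gives
$$w\ge c\,w(e_n/2)^+x_n-4\mu P\quad\text{in }Q_{1/2}^+. \tag{3.2}$$
So the supremum $p_*$ of those $p$ for which $w\ge px_n-O(|x|^2)$ is greater than $-\infty$. Clearly $p_*\le\bar p$.

Suppose that $p_*<\bar p$. Subtracting $p_*x_n$, we may assume $p_*=0$. Then the functions $w(2tx)/(2t)$ satisfy the hypotheses of (3.2) with $\mu\to0$ as $t\to0$. Along a sequence, their values at $e_n/2$ stay above a positive constant. So (3.2) gives $p_*>0$, a contradiction. ∎

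**Lemma 3.2.** *Every admissible pair satisfies $\underline v=\overline v=:v$. For some $\alpha>0$,*
$$|v(y)-v(x)|\le C\|v\|_{L^\infty(Q_1)}|y-x|^\alpha\qquad(x\in H\cap Q_{1/2},\ y\in Q_1).$$

*Proof.* Normalize so that $0\le\underline v\le\overline v\le1$. Suppose that $\inf_{Q_{r_0}}\underline v<\mu$ and $\sup_{Q_{r_0}}\overline v>1-\mu$. Apply Lemma 3.1(1) to $\underline v$ and to $1-\overline v$, and add the results. We obtain $H$-jets with $|\xi-\zeta|\le2C\mu$ and $p_\pm-q_\pm\ge c-2C\mu$ for both signs. For a small fixed $\mu$, this contradicts (T).

Hence $\sup\overline v-\inf\underline v$ decays by the factor $1-\mu$ from $Q_1$ to $Q_{r_0}$. Iterate around each point of $H$. ∎

**Lemma 3.3.** *Let $v_1,v_2$ be tangential translates of one solution of (T). Suppose that $w=v_1-v_2+\mathrm{const}\ge0$ in $Q_1$. Then*
$$\inf_{Q_{r_0}}w\ge c\min_\pm w(\pm e_n/2).$$

*Proof.* By Lemma 3.1(1), it suffices to show that every lower $H$-jet $(p,\xi)$ of $w$, say at $0$, satisfies $\min_\pm p_\pm\le K|\xi|$.

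Let $\psi=\phi+(p_+-\delta)x_n^++(p_--\delta)x_n^-$ be as in (3.1). Minimize
$$v_1(x)-v_2(x+z)-\psi(x)+k|z|^2$$
over $x$ and $z\in H$ in small fixed closed neighborhoods of $0$. The minimizers $(x_k,z_k)$ tend to $0$ as $k\to\infty$. By (S2), $x_k\in H$. Put $y_k=x_k+z_k$.

Varying $z$ shows that $v_2|_H$ is touched from above at $y_k$ by a paraboloid with gradient $2kz_k$. Varying $x\in H$ with $x+z$ fixed shows that $v_1|_H$ is touched from below at $x_k$ by a paraboloid with gradient $2kz_k+\nabla'\phi(x_k)$. Varying $x_n$ gives, for both signs $s$ and small $t>0$,
$$[v_1(x_k+ste_n)-v_1(x_k)]-[v_2(y_k+ste_n)-v_2(y_k)]\ge(p_s-\delta)t.$$

Apply Lemma 3.1(2) to $v_1$ and to $-v_2$ on each side of $H$, after subtracting affine functions. We obtain a lower $H$-jet of $v_1$ and an upper $H$-jet of $v_2$. Their normal components differ by at least $p_s-2\delta$, and their tangential components differ by $\nabla'\phi(x_k)$. So (T) gives $\min_sp_s-2\delta\le K|\nabla'\phi(x_k)|$. Let $k\to\infty$ and then $\delta\to0$. ∎

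For a linear transmission condition, tangential difference quotients satisfy a Hölder estimate, and $C^{1,\alpha}$ regularity follows [DFS2]; see [E] for nonlinear oblique conditions. Lemma 3.3 is weaker, since it needs information on both sides of $H$. Step 1 below supplies that information.

**Proposition 3.4.** *There is $\alpha_*>0$ such that the following holds for every $\alpha'<\alpha_*$. If $v$ solves (T) in $Q_1$ and $|v|\le1$, then*
$$|v-\ell|\le C_{\alpha'}|x|^{1+\alpha'}$$
*for a broken affine $\ell$ with coefficients bounded by $C_{\alpha'}$. If $F^\pm=\operatorname{tr}$ and $K=0$, one may take $\alpha_*=1$.*

*Proof.* For small $h>0$ and $i<n$, put $w_i=(v(\cdot+he_i)-v)/h$. Define
$$D(r)=\max_i\operatorname*{osc}_{Q_r}w_i,\qquad E(r)=r^{-1}\inf_\ell\|v-\ell\|_{L^\infty(Q_r)}.$$
Neither quantity changes when a broken affine function is added to $v$.

*Step 1. For each $M$ there is $c_M>0$ such that, if $h\le r/8$ and $E(r)\le M\operatorname{osc}_{Q_r}w_i$, then $\operatorname{osc}_{Q_{r_0r}}w_i\le(1-c_M)\operatorname{osc}_{Q_r}w_i$.*

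Normalize so that $r=1$, $\inf_{Q_1} w_i=0$ and $\sup_{Q_1} w_i=1$. Let $\delta<1/2$. If $\min_\pm w_i(\pm e_n/2)\ge\delta$, or the same holds for $1-w_i$, then Lemma 3.3 gives the decay.

Otherwise, up to reflection, $w_i(e_n/2)>1-\delta$ and $w_i(-e_n/2)<\delta$. By Harnack's inequality,
$$w_i(x',t)-w_i(x',-t)\ge1-C_t\delta\qquad(|x'|\le1/2).$$
Sum along the segment from $0$ to $z=khe_i$, where $k$ is an integer with $1/4\le kh<1/2$:
$$[v(z+te_n)-v(z-te_n)]-[v(te_n)-v(-te_n)]\ge kh(1-C_t\delta).$$
The left side is unchanged if $v$ is replaced by $v-\ell$. By Lemma 3.2 it is at most $CMt^\alpha$. Choosing first $t$ and then $\delta$ small excludes this case.

*Step 2. There are $\rho\le r_0$, $M$ and $c_1$ such that $E(\rho r)\le E(r)/4+MD(r)$ whenever $h\le c_1r$.*

Take $r=1$, and subtract the best $\ell$, so that $|v|\le E:=E(1)$. Put $D=D(1)$ and $\xi_i=w_i(0)$. Sum along paths in $h\mathbb Z^{n-1}$, and use Lemma 3.2 between lattice points. This gives $|\xi|\le C(D+E)$ and
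$$|v-v(0)-\xi\cdot x'|\le C(D+h^\alpha E)\quad\text{on }H\cap Q_{1/2}.$$
Lemma 2.1, applied on each side of $H$, yields
$$E(\rho)\le C\rho^{-1}(D+h^\alpha E)+C\rho^{\alpha_0}(D+E).$$
Choose $\rho$ and then $c_1\le 1/8$ small.

*Step 3. Iteration.* Let $J=\max\{D,E/(2M)\}$ and $h\le c_1r$. Step 2 gives $E(\rho r)/(2M)\le\frac34J(r)$. For each $i$, either $\operatorname{osc}_{Q_r}w_i\le J(r)/2$, or Step 1 applies with constant $4M$. Hence $J(\rho r)\le(1-c)J(r)$. Iterating down to scale $h$, we get
$$E(h)\le C(h/r)^{\alpha_2}J(r).$$
We may take $\alpha_2\in(0,1)$ irrational. The same estimate holds around every point of $H$.

Suppose that solutions have interior $C^b$ estimates for some $b\in[0,1)$. This is trivially true for $b=0$. For fixed $r$ we then have $J(r)\le Ch^{b-1}$, so $E(h)\le Ch^{b+\alpha_2-1}$ for all small $h$. Now compare the best approximations at dyadic scales.

* If $b+\alpha_2<1$, we get $\operatorname{osc}_{Q_h(x)}v\le Ch^{b+\alpha_2}$ for $x\in H$. Together with (S2), this gives interior $C^{b+\alpha_2}$ estimates.
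* If $b+\alpha_2>1$, the approximations converge. The assertion follows with $\alpha_*=b+\alpha_2-1$.

The second case occurs after finitely many steps. By (S2), $v$ is then $C^1$ up to $H$ from each side.

*Step 4. The Laplacian with $K=0$.* Let $p_\pm(x)$ be the inward normal derivatives at $x\in H$. The points where $v|_H$ is touched from below by a paraboloid are dense, and so are those where it is touched from above. Lemma 3.1(2), (T) and continuity give
$$\min_s\,(p_s(x)-p_s(y))\le0\qquad\text{for all }x,y\in H\cap Q_1.$$
Exchanging $x$ and $y$, we see that the product of the two increments is nonpositive. Therefore
$$|p_\pm(x)-p_\pm(y)|\le|(p_+-p_-)(x)-(p_+-p_-)(y)|.$$
Now $p_+-p_-$ is the normal derivative of $v(x',x_n)-v(x',-x_n)$, which is harmonic and vanishes on $H$. So $p_\pm$ are locally Lipschitz, with uniform bounds. Schauder estimates for the Neumann problem give every $\alpha'<1$. ∎

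For Theorem B(1) and (2), Sections 4 and 5 are to be read with $\mathcal E=\{\operatorname{tr}\}$, $K=0$ and $\alpha_*=\sigma=1$.

## 4. Improvement of flatness

Say that $w$ is *$\varepsilon$-flat with data $(a,\nu)$* if
$$U_a(x\cdot\nu-\varepsilon)\le w\le U_a(x\cdot\nu+\varepsilon)\quad\text{in }B_1.$$

**Lemma 4.1.** *For $0<\kappa<\alpha_*$ there are $\rho,\eta_0,C>0$ such that the following holds. Let $0<\varepsilon\le\eta_0$, $w\in\mathcal P_S(\eta_0\varepsilon,\eta_0)$ and $0\in\Gamma(w)$. If $w$ is $\varepsilon$-flat with data $(\mathbf 1,e_n)$, then $w_{0,\rho}$ is $\rho^\kappa\varepsilon$-flat with data $(a,\nu)$, where $|a-\mathbf 1|+|\nu-e_n|\le C\varepsilon$.*

*Proof.* Let $w_k$ satisfy the hypotheses with $\varepsilon_k\le\eta_k\to0$. It suffices to prove the conclusion along a subsequence, with $\rho$ and $C$ independent of the sequence.

Put $v_k=(w_k-x_n)/\varepsilon_k$ on $Z_k=Z(w_k)$, so that $|v_k|\le1$. Along a subsequence, the graphs of $v_k$ over $Z_k\cap\overline B_{3/4}$ converge in Hausdorff distance to a compact set $\Sigma$. Let $\underline v(x)$ and $\overline v(x)$ be the least and greatest $t$ with $(x,t)\in\Sigma$. These functions are lower and upper semicontinuous. By (S1) they coincide off $H$, and there they solve equations with operators in $\mathcal E$. If $S=\{+\}$, extend them evenly across $H$.

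We verify (T). Let $(p,\xi)$ be a lower $H$-jet of $\underline v$ at $x_0$, and take $\phi$ as in (3.1), centered at $x_0$. Set
$$a_{k,s}=e^{s\varepsilon_k(p_s-\delta)},\qquad\varphi_k=x_n+\varepsilon_k\phi.$$
On $Z_k$ we have
$$\frac{N_{a_k}w_k-\varphi_k}{\varepsilon_k}=v_k-\phi-(p_+-\delta)x_n^+-(p_--\delta)x_n^-+O(\varepsilon_k). \tag{4.1}$$
By the convergence of the graphs, the minimum points of (4.1) in a small fixed cylinder tend to $x_0$ along the whole subsequence. Lemma 2.3 gives lower $\eta$-jets $(\hat a_k,\nu_k)$ of $w_k$, with $\eta$ independent of $k$, such that
$$s\log\hat a_{k,s}=\varepsilon_k(p_s-\delta)+o(\varepsilon_k),\qquad\nu_k=e_n+\varepsilon_k(\xi,0)+o(\varepsilon_k).$$
Do the same for an upper $H$-jet $(q,\zeta)$ of $\overline v$. Insert both jets in (M), divide by $\varepsilon_k$, and let $k\to\infty$ and then $\delta\to0$. We get $\min_{s\in S}(p_s-q_s)\le K|\xi-\zeta|$, which implies (T).

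By Lemma 3.2, $\underline v=\overline v=v$ in $Q_{1/2}$. Hence $v_k-v\to0$ uniformly on $Z_k\cap Q_{1/4}$, and $v(0)=0$.

Fix $\alpha'\in(\kappa,\alpha_*)$, and let $(p,\xi)$ now denote the coefficients of the function $\ell$ from Proposition 3.4. Put $a_{k,s}=e^{s\varepsilon_kp_s}$, and let $\nu_k$ be the unit vector in the direction $(\varepsilon_k\xi,1)$. As in (4.1),
$$|N_{a_k}w_k-x\cdot\nu_k|\le\varepsilon_k\big(C\rho^{1+\alpha'}+o(1)\big)\le\varepsilon_k\rho^{1+\kappa}\quad\text{on }Z_k\cap\overline Q_\rho,$$
for a small fixed $\rho$ and large $k$. The lower bound extends to $\overline Q_\rho$ by moving upward, as in Lemma 2.3. This is the required flatness. ∎

**Corollary 4.2.** *There are $\varepsilon_0,C>0$ such that the following holds. Let $\varepsilon\le\varepsilon_0$ and $0\in\Gamma(w)$, and let $w$ be $\varepsilon$-flat with data $(\mathbf 1,\nu_0)$.*

1. *Suppose that $w_{0,t}\in\mathcal P_S(\varepsilon t^\kappa,\eta_0)$ for $t_*<t\le1$, where $t_*\ge0$. Then, for these $t$, $w_{0,t}$ is $C\varepsilon t^\kappa$-flat with fixed data $(a,\nu)$ within $C\varepsilon$ of $(\mathbf 1,\nu_0)$.*
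2. *Suppose that $w_{y,t}\in\mathcal P_S(\varepsilon t^\kappa,\eta_0)$ for all $y\in\Gamma(w)\cap B_{1/2}$ and $t\le1/2$. Then $w_{y,t}$ is $C\varepsilon t^\kappa$-flat with data $(a(y),\nu(y))$. These data are within $C\varepsilon$ of $(\mathbf 1,\nu_0)$ in $C^\kappa$ norm, and $\Gamma(w)\cap B_{1/2}$ is a $C^{1,\kappa}$ graph with normal $\nu$.*
3. *In case (2), lower jets of $w^+$ at $y$ have slope at most $a_+(y)$, and upper jets have slope at least $a_+(y)$. Each $(a(y),\nu(y))$ is a limit of lower jets of $w$, and also a limit of upper jets.*

*Proof.* (1) Iterate Lemma 4.1, starting with flatness $2\varepsilon/\eta_0$. After each step, rotate and apply $N_a$. The changes in the data form a geometric series. In particular the accumulated slopes stay in $[1/2,2]$, so normalizing at most doubles $\delta$.

(2) Apply (1) to $w_{y,1/2}$, decreasing $\varepsilon_0$. Compare the resulting inequalities at two points $y,z$ at scale $4|y-z|$. This gives the $C^\kappa$ bounds, and the graph property follows.

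(3) The first assertion follows from the expansion at $y$. For the second, let $d_\Gamma$ be the signed distance to $\Gamma(w)$, and put $\tilde a_s=e^{-s\delta}a_s(y)$. By (2), $w\ge U_{\tilde a}(d_\Gamma)$ near $y$. If a ball in $\Omega^+(w)$ touches $\Gamma(w)$ at $y$, it follows that $(\tilde a,\nu(y))$ is a lower jet. Such points $y$ are dense. For upper jets, use balls in $\Omega^-(w)$. ∎

## 5. Passing from one phase to two

Fix $\kappa$ and $\gamma$ as in Theorem A. In the case of Theorem B(2), take instead $\theta=1$ and $\gamma=\kappa$. Choose $\eta_0$ and $\varepsilon_0$ so that Corollary 4.2 holds for both exponents $\kappa$ and $\gamma$.

**Proposition 5.1.** *For each $\varepsilon\in(0,1)$ there is $\tau\in(0,1/4)$ with the following property. Let $u$ solve (1.1), $x\in\Gamma\cap B_{3/4}$ and $r_1\le\tau$. Assume one of the following.*

* *(I) $S=\{+\}$, $u^+_{x,r_1}$ is $\tau$-flat with data $(a,\nu_0)$, and $u^-_{x,r_1}\le\tau$ in $B_1$.*
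* *(II) $S=\{+,-\}$, and $u_{x,r_1}$ is $\tau$-flat with data $(a,\nu_0)$.*

*Assume also that $r_1\le\tau a_s$ for $s\in S$. Then, for all $0<t\le1$, the function $u^+_{x,tr_1}$ is $\varepsilon t^\gamma$-flat with fixed data $(\tilde a_+,\nu)$, where $|\nu-\nu_0|\le\varepsilon$. Moreover, $|u_{x,tr_1}|\le C(1+|a|)$ in $B_1$.*

*Proof.* Here $o(1)$ denotes quantities that tend to $0$ with $\tau$, uniformly in $u$ and $t$. Case (II) follows from Lemma 2.2(1) and Corollary 4.2(1).

In case (I), put $m(r)=\sup_{B_1}u^-_{x,r}$. By Corollary 4.2(1), it suffices to show that $m(tr_1)\le C$ and
$$u^+_{x,tr_1}/a_+\in\mathcal P_{\{+\}}\big(o(1)\,t^\gamma,\eta_0\big) \tag{5.1}$$
for all $t\in(0,1]$. Let
$$t_*=\sup\{t\in(0,1]:m(tr_1)\ge\sqrt\tau\,t\},\qquad\sup\emptyset=0.$$
Since $m(tr_1)\le\tau/t$, we have $t_*\le\tau^{1/4}$. For $t>t_*$, (5.1) follows from Lemma 2.2(2). So assume $t_*>0$, and put $r_*=t_*r_1$ and $m_*=m(r_*)=\sqrt\tau\,t_*$.

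*Step 1. Both phases are flat at a scale comparable to $r_*$.* By Corollary 4.2(1), $u^+_{x,4r_*}$ is $o(1)$-flat with data $(a_+,\nu_0)$. Rotate so that $\nu_0=e_n$.

Let $W=u^-_{x,r_*}/m_*$. Then $\sup_{B_1}W=1$ and $\sup_{B_4}W\le16$. Note that $r_*/m_*\le\sqrt\tau$. So, for some $\varepsilon_*=o(1)$, the function $W$ is a subsolution in $B_4$, vanishes in $\{y_n>\varepsilon_*\}$, and lies in $\mathcal S(o(1))$ in $\{y_n<-\varepsilon_*\}$.

By (S3), $W\le C(\varepsilon_*-y_n)^+$ in $B_3$. Hence the maximum of $W$ over $\overline B_1$ is attained at a definite distance below $H$. Harnack's inequality and (S3) then give $W\ge c(y_n+\varepsilon_*)^-$ in $B_{1/4}$. Combining these bounds with Lemma 2.1 in $\{y_n<-\varepsilon_*\}$, we find $b\in[c,C]$ such that
$$|W-b\,y_n^-|\le o(1)+C|y|^{1+\alpha_0}\quad\text{in }B_{1/4}.$$
Therefore, for a small fixed $d>0$ and small $\tau$, the function $u_{x,dr_*}$ is $\varepsilon_0$-flat with slopes $(a_+,bm_*)$.

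*Step 2. Smaller scales.* Normalize $u_{x,dr_*}$ by these slopes. By Lemma 2.2(1), Corollary 4.2(2) applies to it with exponent $\kappa$. Let $A_\pm(y)$ denote the resulting slopes of $u$ itself. For $r\le dr_*/2$,
$$m(r)\le Cm_*,\qquad\operatorname*{osc}_{\Gamma\cap B_r(x)}\log A_\pm\le C(r/r_*)^\kappa. \tag{5.2}$$
The first bound also holds trivially for $dr_*/2\le r\le r_*$.

We now have two bounds for the error in the one-phase condition (M). One comes from Lemma 2.2(2). The other comes from (5.2) and Corollary 4.2(3). So for $t\le t_*$ we have $u^+_{x,tr_1}/a_+\in\mathcal P_{\{+\}}(\delta(t),\eta_0)$, with
$$\delta(t)=o(1)t^\kappa+C\min\{m_*^\theta,\ (t/t_*)^\kappa\}.$$
For $t\ge dt_*/2$ the first bound alone gives this, because then $(t/t_*)^\kappa\ge c$. Finally,
$$\min\{m_*^\theta,(t/t_*)^\kappa\}\le(m_*^\theta)^{\frac\kappa{\kappa+\theta}}\big((t/t_*)^\kappa\big)^{\frac\theta{\kappa+\theta}}=(\sqrt\tau\,t)^{\frac{\kappa\theta}{\kappa+\theta}}.$$
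This proves (5.1) for Theorem A.

In the case of Theorem B(2), we have $A_-\le Cm_*<1/L$. Corollary 4.2(3) then gives $A_+=G(A_-)$. By (5.2), the minimum above may be replaced by $Cm_*(t/t_*)^\kappa\le C\sqrt\tau\,t^\kappa$. So (5.1) holds with $\gamma=\kappa$. ∎

## 6. A Liouville theorem

Fix $S$, and let $\mathcal C_0=\{e:e\cdot e_n\ge L|e'|\}$. Let $\mathcal G$ be the class of $w\in C(\mathbb R^n)$ with the following properties.

* $\Omega^+(w)=\{x_n>g(x')\}$, where $g$ is $L$-Lipschitz and $g(0)=0$.
* For $s\in S$, $w(se_n)=s$, and $F^s(D^2w)=0$ in $\Omega^s(w)$ for some $F^s\in\mathcal E$.
* (M) holds with $\delta=0$ for all jets.
* $w$ is nondecreasing in every direction of $\mathcal C_0$.

By Harnack's inequality, $sw>0$ in $\Omega^s(w)$ for $s\in S$. By (S1), (S4) and Lemma 2.4, $\mathcal G$ is compact under locally uniform convergence of $w$ and $g$.

Suppose that the free boundary of $w\in\mathcal G$ is a hyperplane $\nu^\perp$ near $0$. Then Lemma 2.1 and (S3) give $w=U_b(x\cdot\nu)+o(|x|)$, with $b_s>0$ for $s\in S$. For such $w$ we therefore have:

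**(6.1)** *If $w_k\to w$ with phases, then for every $\tau>0$ there is $d>0$ such that $(w_k)_{0,d}$ is $\tau$-flat with data $(b,\nu)$ for all large $k$.*

**Theorem 6.1.** *For every $w\in\mathcal G$, the function $g$ is linear.*

*Proof.* In this proof fix any $0<\kappa<\min\{\alpha_*,\alpha_0\}$, with $\alpha_*$ the exponent for the full class $\mathcal E$. For $x\in\Gamma(w)$, let $w^{x,r}=N_aw_{x,r}$, with $a$ chosen so that $w^{x,r}\in\mathcal G$. Define the continuous functional
$$\operatorname{fl}(w)=\inf_\xi\sup_{|x'|\le1}|g(x')-\xi\cdot x'|.$$

*Step 1. There are $\phi_0,d,C>0$ such that, if $\operatorname{fl}(w)\le\phi_0$, then $g\in C^{1,\kappa}(B_d')$ and $w\in C^{1,\kappa}(\overline{\Omega^s}\cap B_d)$ for $s\in S$. The norms are at most $C$, and the slopes $a_s(y)$ on $\Gamma\cap B_d$ are at least $1/C$.*

Take any sequence with $\operatorname{fl}(w_k)\to0$. By compactness and (6.1), along a subsequence Corollary 4.2(2) applies to a fixed rescaling and normalization of $w_k$. Together with the interior estimates (S2), this gives uniform bounds. The assertion follows by contradiction.

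By Corollary 4.2(3), we also have, for $y,z\in\Gamma\cap B_d$,
$$\min_{s\in S}s\log\frac{a_s(y)}{a_s(z)}\le K|\nu(y)-\nu(z)|. \tag{6.2}$$

*Step 2. Let $w\in\mathcal G$ be nondecreasing in a direction $e\ne0$. Then $\Omega^++\mathbb Re=\Omega^+$ in each of the following cases:*

* *(i) $\partial_ew$ vanishes at a point of $\Omega^s$ for some $s\in S$;*
* *(ii) $\operatorname{fl}(w)\le\phi_0$ and $e\cdot\nu(0)=0$.*

In case (i), $0\le\partial_ew\in\mathcal S(0)$ by (S2). So $\partial_ew\equiv0$ in the connected set $\Omega^s$. Since $w\ne0$ in $\Omega^s$, lines parallel to $e$ cannot leave $\Omega^s$.

In case (ii), suppose that (i) fails, so that $\partial_ew>0$ in $\Omega^s$ for all $s\in S$. We shall contradict (6.2). Choose coordinates with $\nu(0)=e_n$ and $e=e_1$. Write $\Gamma$ near $0$ as a $C^{1,\kappa}$ graph, again called $g$.

For small $h>0$, put
$$\mu=h^{\kappa/2},\qquad\delta_h(x')=g(x')-g(x'+he_1)\ge0.$$
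Then $\delta_h(0)\le Ch^{1+\kappa}$. Let $x_h'$ minimize $\delta_h+\mu h|x'|^2$ over a small fixed closed ball. Then $x_h'\to0$, and
$$\delta_h(x_h')\le Ch^{1+\kappa},\qquad|\nabla\delta_h(x_h')|\le C\mu h,\qquad\delta_h(x')-\delta_h(x_h')\ge-C\mu h|x'-x_h'|. \tag{6.3}$$
Put $x_h=(x_h',g(x_h'))$ and $T=he_1-\delta_h(x_h')e_n$. Both $x_h$ and $x_h+T$ lie on $\Gamma$, and
$$|\nu(x_h+T)-\nu(x_h)|\le C\mu h. \tag{6.4}$$

Let $V=(w(\cdot+T)-w)/h$ and $y=x-x_h$. Near $0$, the function $V$ has the following properties.

* $V\in\mathcal S(0)$ in $D^s:=\Omega^s\cap(\Omega^s-T)$.
* $V\ge-C\mu$, because $w(\cdot+he_1)\ge w$ and $w$ is Lipschitz.
* $V\ge-C\mu|y|$ on $\Gamma\cup(\Gamma-T)$. Indeed, the height of $x+T$ above $\Gamma$ exceeds that of $x$ by $\delta_h(x')-\delta_h(x_h')$, and (6.3) applies.
* As $h\to0$, $V\to\partial_1w>0$ locally uniformly in $\Omega^s$.

Let $\epsilon=\kappa^2/16$. For small $\omega>0$, the functions $q=sy_n\pm\omega|y|$ satisfy $|\nabla q|\ge1/2$ and $|q|\,\|D^2q\|\le2\omega$. Where $q>0$,
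$$D^2q^{1\pm\epsilon}=(1\pm\epsilon)q^{\pm\epsilon-1}\big(qD^2q\pm\epsilon\nabla q\otimes\nabla q\big).$$
Fix $\omega\ll\epsilon$. Then, for any $c',C'>0$, the function
$$\psi=c'\big((sy_n-\omega|y|)^+\big)^{1+\epsilon}-C'\mu\,(sy_n+\omega|y|)^{1-\epsilon}$$
is a strict subsolution for $\mathcal M^-$ in $\{sy_n>-\omega|y|\}$.

Fix $d'>0$ so small that, for small $h$, both $\Gamma$ and $\Gamma-T$ lie in $\{|y_n|\le\omega|y|/2\}$ within $\overline B_{d'}(x_h)$. The properties listed above give $V\ge\psi$ on $\partial(D^s\cap B_{d'}(x_h))$, with $c',C'$ independent of $h$. Here the last property is used on the part of the sphere where $sy_n\ge\omega|y|$. Hence $V\ge\psi$ inside.

Take $t=h^{2/\kappa}$, so that $t^\epsilon=h^{\kappa/8}$. For small $h$,
$$V(x_h+ste_n)\ge t\,(ch^{\kappa/8}-Ch^{3\kappa/8})\ge\tfrac c2\,t\,h^{\kappa/8}.$$
On the other hand, Step 1 and (6.4) give
$$hV(x_h+ste_n)=st\,\nu_n(x_h)\,[a_s(x_h+T)-a_s(x_h)]+O(t\mu h)+O(th^2).$$
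So $s[a_s(x_h+T)-a_s(x_h)]\ge ch^{1+\kappa/8}$ for every $s\in S$. Since $\mu h=h^{1+\kappa/2}$, this contradicts (6.2) and (6.4).

*Step 3. Dimension reduction.* Suppose that some $w\in\mathcal G$ has nonlinear $g$. Among such $w$, choose one for which the subspace $Y=\{e:\Omega^++\mathbb Re=\Omega^+\}$ has maximal dimension. Then $\dim Y\le n-2$.

The directions in which $w$ is nondecreasing form a closed convex cone $\mathcal C$. This cone contains a neighborhood of $e_n$ and does not contain $-e_n$. Pick $\hat e\notin Y+\mathbb Re_n$, and let $e=\hat e+t_0e_n$, where $t_0=\min\{t:\hat e+te_n\in\mathcal C\}$. Then $e\in\mathcal C\setminus Y$, and $e-e_n/k\notin\mathcal C$ for every $k$.

Along a subsequence, there are therefore a fixed $s\in S$ and points $z_k\in\Omega^s$ such that
$$0\le\partial_ew(z_k)<\partial_nw(z_k)/k. \tag{6.5}$$
Write $z_k=x_k+sd_ke_n$ with $x_k\in\Gamma$ and $d_k>0$. Pass to a limit of $w^{x_k,d_k}$. By (6.5) and (S2), the limit satisfies (i) at $se_n$. Its positive phase is thus invariant under $Y+\mathbb Re$, and by maximality it is a half-space. Hence $\operatorname{fl}(w^{x_k,Rd_k})\to0$, locally uniformly in $R\ge1$.

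For each fixed $k$, we have $\operatorname{fl}(w^{x_k,r})>\phi_0$ for all large $r$. Otherwise Step 1 would give $[\nabla g]_{C^\kappa(B'_{dr}(x_k'))}\le Cr^{-\kappa}$ along a sequence $r\to\infty$, and $g$ would be linear. By continuity there are $r_k$ with
$$\operatorname{fl}(w^{x_k,r_k})=\phi_0,\qquad r_k/d_k\to\infty.$$

Let $\bar w$ be a limit of $w^{x_k,r_k}$. It is nondecreasing in the direction $e$, and $\operatorname{fl}(\bar w)=\phi_0$. The rescaled points $z_k$ tend to $0$. So (6.5) and the uniform estimates of Step 1 show that $e$ is tangent to $\Gamma(\bar w)$ at $0$. By (ii), $\Omega^+(\bar w)$ is invariant under $Y+\mathbb Re$, and hence is a half-space. This contradicts $\operatorname{fl}(\bar w)=\phi_0$. ∎

## 7. Proof of Theorem A and Theorem B(1), (2)

**Claim.** *For every $\tau>0$ there is $\bar\delta>0$ with the following property. Under the hypotheses of Theorem A, the assumptions of Proposition 5.1 hold at every $x\in\Gamma\cap B_{3/4}$, with some $r_1\ge\bar\delta$ and $\nu_0\cdot e_n\ge(1+L^2)^{-1/2}$.*

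Assume the Claim, and apply Proposition 5.1 with $\varepsilon=\frac12(1+L^2)^{-1/2}$. At each $x\in\Gamma\cap B_{3/4}$ we obtain a unit vector $\nu(x)$ with $\nu(x)\cdot e_n\ge\varepsilon$ such that
$$B_r(x)\cap\{\pm(y-x)\cdot\nu(x)>Cr^{1+\gamma}\}\subset\Omega^\pm\qquad(r\le\bar\delta).$$
Comparing these inclusions at two points gives $[\nu]_{C^\gamma}\le C$. They also show that upward vertical lines can cross $\Gamma$ only from $\Omega^-$ to $\Omega^+$. So $\Gamma\cap B_{1/2}$ is a $C^{1,\gamma}$ graph. Finally, flatness and $|u|\le L$ give $a_s\le4L/\bar\delta$, so Proposition 5.1 yields the linear growth bound. This proves the theorems.

*Proof of the Claim.* Suppose that the Claim fails for $\bar\delta=1/k$, with solutions $u_k$, graphs $g_k$ and points $x_k$. The operators and $G$ may depend on $k$.

By (S4), $|u_k|\le C(|x_n-g_k(x')|+1/k)^{\alpha_1}$ locally. Using also (S1), we may assume that $x_k\to x_0$, and that $g_k\to g_\infty$ and $u_k\to u_\infty$ locally uniformly. The limit $u_\infty$ is nonnegative above the graph of $g_\infty$, nonpositive below it, and lies in $\mathcal S(L)$ off it. The point $x_0$ lies on this graph. Put
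$$m_\pm(r)=r^{-1}\sup_{B_r(x_0)}u_\infty^\pm .$$

*Step 1. There are $c,C_1,\bar r>0$ such that, for all $r,t\le\bar r$,*
$$m_+(r)\ge c, \tag{7.1}$$
$$m_-(t)\ge C_1(m_-(r)+r+t)\quad\Longrightarrow\quad m_+(r)\le C_1m_+(t). \tag{7.2}$$

The Carleson estimate (S4) gives
$$m_s(5r)\le C\big(|u_\infty(x_0+sre_n)|/r+r\big)\le C(m_s(r)+r).$$
Fix $r$ and $t$, and let $k$ be large. The largest ball centered at $x_0+re_n$ and contained in $\Omega^+(u_k)$ has radius in $[cr,2r]$, and it touches $\Gamma(u_k)$. By (S3), at the touching point $u_k$ has a lower jet with
$$a_+=cm_+(r)-Cr,\qquad a_-=C(m_-(r)+r),$$
provided that $a_+>0$. Likewise, the largest ball centered at $x_0-te_n$ and contained in $\Omega^-(u_k)$ gives an upper jet with
$$b_+=C(m_+(t)+t),\qquad b_-=(cm_-(t)-Ct)^+.$$
By (G1), $b_+\ge1/L$, which proves (7.1). Then (2.1), with $\omega\le2K+2L$, proves (7.2).

*Step 2. Choice of scales.* Fix $0<\iota<\min\{\alpha_1,1\}/2$, and put $B(r)=m_-(r)+r^\iota$. By (7.1), the continuous function $r^{-2\iota}m_+(r)B(r)$ tends to $\infty$ as $r\to0$. Let $r_j$ maximize it on $[1/j,\bar r]$. Then $r_j\to0$. For $r=r_j$ and $t=Rr\le\bar r$ with $R\ge1$,
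$$m_+(t)B(t)\le R^{2\iota}m_+(r)B(r). \tag{7.3}$$
We claim that each factor is controlled separately:
$$m_+(t)\le CR^{2\iota}m_+(r),\qquad B(t)\le CR^{2\iota}B(r). \tag{7.4}$$

If $B(r)\le(2C_1+1)B(t)$, the first bound follows from (7.3). Otherwise $m_-(r)\ge2C_1B(t)$. Then (7.2), with $r$ and $t$ exchanged, gives $m_+(t)\le C_1m_+(r)$.

For the second bound we may assume $B(t)>(2C_1+1)R^\iota B(r)$. Since $t^\iota\le R^\iota B(r)$, we get $m_-(t)\ge C_1(B(r)+t^\iota)$. So (7.2) gives $m_+(r)\le C_1m_+(t)$, and the bound follows from (7.3).

*Step 3. Blow-up.* Pass to a subsequence. If $m_-(r_j)\to0$, let $S=\{+\}$. In this case (7.4) gives $m_-(Rr_j)\to0$ for every $R$. Otherwise we may assume $\inf_j m_-(r_j)>0$, and we let $S=\{+,-\}$.

Put $a_{j,s}=m_s(r_j)$ for $s\in S$. Consider $N_{a_j}(u_\infty)_{x_0,r_j}$, keeping only the positive part if $S=\{+\}$. By (7.4), (S1) and (S4), a subsequence of these functions converges to some $w$, and the rescaled graphs converge to an $L$-Lipschitz $g$. We have
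$$\sup_{B_1}w^s=1\quad(s\in S),\qquad\sup_{B_R}|w|\le CR^{1+2\iota}\quad(R\ge1).$$
By Harnack's inequality, $sw>0$ on the side $s$ of the graph for each $s\in S$.

Choose $k_j\ge r_j^{-2}$ so large that
$$w_j:=N_{a_j}(u_{k_j})_{x_{k_j},r_j}\to w\quad\text{with phases}.$$
If $S=\{+\}$ we again keep only positive parts, and we arrange that $(u_{k_j})^-_{x_{k_j},r_j}\to0$ locally uniformly. By Lemmas 2.2 and 2.4, $w$ satisfies (M) with $\delta=0$ for all jets. It also solves $F^s(D^2w)=0$ in $\Omega^s(w)$, where $F^s\in\mathcal E$ is a limit of the rescaled operators.

*Step 4. Monotonicity.* Let $e\in\mathcal C_0$ with $|e|\le1$, so that $\Omega^+(w)+e\subset\Omega^+(w)$. Put $z=(w-w(\cdot+e))^+$ in $\Omega^+(w)$, and $z=0$ elsewhere. By (S2), $z$ is a continuous subsolution with $\delta=0$.

The interior gradient estimate gives
$$z\le CR^{1+2\iota}/(x_n-g(x'))\quad\text{in }B_{2R}\cap\Omega^+(w).$$
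By (S1) with $q=1/2$, it follows that $\sup_{B_R}z\le CR^{2\iota}$. Then (S4) gives $\sup_{B_r}z\le C(r/R)^{\alpha_1}R^{2\iota}$, which tends to $0$ as $R\to\infty$. So $z\equiv0$.

If $S=\{+,-\}$, the same argument applies to $(w(\cdot-e)-w)^+$ in $\Omega^-(w)$. Thus $w$ is nondecreasing in the directions of $\mathcal C_0$, and a normalization $N_aw$ lies in $\mathcal G$.

*Step 5. Conclusion.* By Theorem 6.1, $\Gamma(w)$ is a hyperplane. Its normal satisfies $\nu_0\cdot e_n\ge(1+L^2)^{-1/2}$. By (6.1), there is $d>0$ such that $(w_j)_{0,d}$ is $\tau$-flat with fixed data $(b,\nu_0)$ for all large $j$.

The corresponding slopes $b_sa_{j,s}$ of $u_{k_j}$ are bounded below, while $r_1:=dr_j\to0$. If $S=\{+\}$, the rescaled negative parts tend to $0$. So for large $j$ the assumptions of Proposition 5.1 hold at $x_{k_j}$, with $r_1\ge1/k_j$. This is a contradiction. ∎

## 8. Proof of Theorem B(3), (4)

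We work in $\mathbb C$. Higher dimensions follow by adding dummy variables.

**A general construction.** Let $\Psi$ be holomorphic in an upper half-disc centered at $0$ and continuous on its closure, with $|z\Psi'(z)|\le C$. Assume that $h=\operatorname{Re}\Psi|_{\mathbb R}$ is even, and strictly increasing for $t>0$.

Define $\Phi$ by $\Phi'=e^{-\Psi}$ and $\Phi(0)=0$. Extend it to $y<0$ by
$$\Phi(x+iy)=4\Phi(x-iy/2)-3\Phi(x-iy).$$
The extension is a $C^1$ diffeomorphism near $0$, and $|D^2\Phi|\le C/|z|$ off the real axis. Put
$$u(\Phi(z))=\operatorname{Im}z\quad(\operatorname{Im}z\ge0),\qquad u(\Phi(z))=|z|\operatorname{Im}z\quad(\operatorname{Im}z<0).$$

Then $u$ is harmonic in $\Omega^+$. In $\Omega^-$ it is smooth with bounded Hessian, because $|z|\operatorname{Im}z$ has bounded Hessian and gradient $O(|z|)$. It is $C^1$ up to the $C^1$ curve $\Gamma=\Phi(\mathbb R)$ from both sides. At $\Phi(t)$,
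$$u_\nu^+=e^{h(t)},\qquad u_\nu^-=|t|e^{h(t)}.$$

Define $G(te^{h(t)})=e^{h(t)}$ for small $t\ge0$, and extend $G$ continuously and strictly increasingly. After a rotation and a rescaling $u(rx)/r$, we obtain a Lipschitz solution of (1.1) in $B_1$ for the Laplacian. Its free boundary is a $C^1$ graph, as flat as we wish.

If $\Gamma$ were $C^{1,\gamma}$ near $0$ with $\gamma<1$, boundary Schauder estimates for $u^+$ would give $h\in C^\gamma$ near $0$. It remains to choose $\Psi$.

**Part (4).** Take $\Psi=1/\log(i/z)$. Then $h(t)=l/(l^2+\pi^2/4)$, where $l=\log(1/|t|)$. This function is not Hölder continuous at $0$.

**Part (3).** Let $t_k=2^{-k}$ and $d_k=t_k^{1+\theta}$. Put
$$\Psi=\sum_{k\ge1}t_k^\theta\psi_k,\qquad\psi_k(z)=i\log\frac{z-t_k+id_k}{z+t_k+id_k}.$$
On the closed upper half-plane,
$$|\psi_k|\le Ck,\qquad|z\psi_k'(z)|\le\frac{2t_k}{\max\{d_k,\,||z|-t_k|\}}.$$
So the series converges uniformly. For each $z$, we have $||z|-t_k|\ge t_k/4$ for all but at most one $k$. Hence $|z\Psi'|\le2+8\sum_kt_k^\theta$.

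On $\mathbb R$, the function $h_k=\operatorname{Re}\psi_k$ is even and takes values in $(-\pi,0)$. For $t>0$,
$$h_k'(t)=\frac{d_k}{(t-t_k)^2+d_k^2}-\frac{d_k}{(t+t_k)^2+d_k^2}>0.$$
If $t_k>2t$, then $h_k(t)-h_k(0)\le Ct\,t_k^{\theta-1}\le Ct^\theta$. The terms with $t_k\le2t$ contribute at most $\pi\sum_{t_k\le2t}t_k^\theta\le Ct^\theta$ to $h(t)-h(0)$. Therefore $h(t)-h(0)\le Ct^\theta$, and $G$ satisfies (G1)–(G3) for a suitable $L$.

On the other hand,
$$h(t_k+d_k)-h(t_k)\ge\tfrac12t_k^\theta=\tfrac12d_k^{\theta/(1+\theta)}.$$
So $h$ is not $C^\gamma$ near $0$ for any $\gamma>\theta/(1+\theta)$. ∎
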